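\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\gev}{\,\operatorname{GeV}}
\newcommand{\fm}{\,\operatorname{fm}}
\newcommand{\mb}{\,\operatorname{mb}}
\newcommand{\seff}{\sigma_{\text{eff}}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\bsq}{\langle \vec{b}^2 \rangle}

\title{How small can $\seff$ be without parton correlations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective cross section of double parton scattering is measured to be
smaller than expected for uncorrelated partons, but this expectation rests on
particular transverse profiles.  We prove that
$\seff \ge \frac{10\pi}{3}\bsq$ for uncorrelated partons with any
rotationally symmetric log-concave profile, with equality only for an
exponential.  We extend the bound to superpositions of such profiles that
depend on parton type, momentum fraction and scale.  A second bound, in terms
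of diffractive cross sections, needs no assumption on the shape and allows for
fluctuating parton densities.
\end{abstract}


\section{Introduction}

The rate of double parton scattering (DPS) is sensitive to the joint
distribution of two partons in the proton.  To read it as a sign of
correlations, one has to know which rates are possible without them.  We take
factorization for granted and work at leading order.  For unpolarized partons
without color correlations one then has
\begin{align}
  \label{dps}
\frac{d\sigma_{\text{double}}}{dx_1\, d\bar{x}_1\, dx_2\, d\bar{x}_2}
= \frac{1}{C} \sum_{a_1 a_2 \bar{a}_1 \bar{a}_2}
  \hat{\sigma}_{a_1 \bar{a}_1}\, \hat{\sigma}_{a_2 \bar{a}_2}
  \int d^2\vec{b}\; F_{a_1 a_2}(x_1,x_2,\vec{b})\,
  F_{\bar{a}_1 \bar{a}_2}(\bar{x}_1,\bar{x}_2,\vec{b}) \,,
\end{align}
with a symmetry factor $C$, hard cross sections $\hat\sigma \ge 0$ and double
parton distributions (DPDs) $F_{a_1a_2}$.  We call the partons uncorrelated if
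the DPD is built from impact parameter densities $f_a(x,\vec{b}) \ge 0$ as
\begin{align}
  \label{indep}
F_{a_1 a_2}(x_1,x_2,\vec{b}) = \int d^2\vec{b}'\;
  f_{a_1}(x_1,\vec{b}'+\vec{b})\, f_{a_2}(x_2,\vec{b}') \,.
\end{align}
Suppose first that $f_a(x,\vec{b}) = f_a(x)\, F(\vec{b})$ with a normalized
profile $F$ that depends only on $r = |\vec{b}|$.  Then \eqref{dps} reduces to
$\sigma_{\text{double}} = \sigma_1 \sigma_2 /(C \seff)$, where $\sigma_{1,2}$
are single-scattering cross sections and
\begin{align}
  \label{phi}
\frac{1}{\seff} = \int d^2\vec{b}\; (F*F)^2 = \Phi(F) \,,
\qquad
\Phi(F) \equiv \int \frac{d^2\Delta}{(2\pi)^2}\; |\hat{F}(\Delta)|^4 \,.
\end{align}
Here $*$ denotes convolution and $\hat F$ is the Fourier transform of $F$.

Diehl \cite{Diehl} evaluates \eqref{phi} for two shapes.  In terms of the mean
squared radius $\bsq$ of $F$, a Gaussian gives $\seff = 4\pi\bsq$ and a dipole
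form factor gives $\frac{7\pi}{2}\bsq$.  For the radii of $0.57$ to $0.67\fm$
that he quotes from exclusive processes, both values are about $36\mb$ or
more, whereas most measurements lie between $5$ and $20\mb$ (see the
references in \cite{Fowlie}).  This discrepancy, discussed earlier in
\cite{Calucci,FSW}, is a standard argument for correlations.

The argument leaves open whether some other shape could lower $\seff$.  A
comparison of three shapes showed little variation \cite{Domdey}.  Rinaldi and
Ceccopieri \cite{Rinaldi} proposed general two-sided limits relating $\seff$
to the mean squared distance $\langle d^2 \rangle$ between the partons.
Fowlie, Moraes and Yang \cite{Fowlie} recently sharpened one side to
$\seff \le \frac{9\pi}{4} \langle d^2\rangle$ and showed that the other side
fails in general.  Their counterexample carries over to uncorrelated partons:
if half of the weight of $F$ is in a Gaussian of shrinking width, then
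$\seff \to 0$ at fixed $\bsq$.  A lower bound on $\seff$, which is what the
argument for correlations needs, thus requires either a condition on the shape
or an input other than the radius.  We give one bound of each kind.

Our condition on the shape is log-concavity, i.e.\ $F = e^{-V(r)}$ with a
convex nondecreasing function $V$ that may take the value $+\infty$.  By
Pr\'ekopa's theorem \cite{Prekopa}, projections and convolutions of
log-concave densities are log-concave.  The class therefore contains the
Gaussian, the dipole (the projection of a three-dimensional exponential),
projected hard spheres and Woods-Saxon densities, and all profiles
$\exp[-(r/r_0)^p]$ with $p\ge1$.  Our main result is that \emph{every
rotationally symmetric log-concave profile satisfies}
\begin{align}
  \label{main}
\seff \;\ge\; \frac{10\pi}{3}\, \bsq
  \;=\; 34 \mb \times \frac{\bsq}{(0.57\fm)^2} \,,
\end{align}
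\emph{with equality if and only if $F \propto e^{-r/r_0}$.}  Since
$\langle d^2\rangle = 2\bsq$, this result and that of \cite{Fowlie} confine
$\seff$ to between $5/6$ and $9/8$ of the Gaussian value.

The closest mathematical results we know of are the sharp comparisons of
R\'enyi entropy and variance for a single symmetric log-concave density on the
line \cite{MNT,BN}.  They do not cover the nonlocal functional \eqref{phi}.
Sections \ref{sec:var} to \ref{sec:noedge} contain the proof of \eqref{main}.
In section \ref{sec:xb} we drop the universality of the profile, and in
section \ref{sec:fluct} we drop the condition on its shape.


\section{Variations of the profile}
\label{sec:var}

Integrals without a measure run over the transverse plane, and
$(z)_+ = \max(z,0)$.  Besides Pr\'ekopa's theorem we use the sharp
Hausdorff-Young inequality of Babenko and Beckner \cite{Beckner}.  In two
dimensions and with our conventions it states that
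\begin{align}
  \label{HY}
\Phi(f) \le \frac{16}{27}\, \Bigl( \int |f|^{4/3} \Bigr)^{3}
\end{align}
for every $f \in L^{4/3}$, with equality for Gaussians.

Let $\mathcal{L}$ be the set of functions $e^{-V(r)}$ with convex
nondecreasing $V$ and a finite, nonzero integral.  Define
\begin{align}
N(F) = \int F \,, \qquad M(F) = \int r^2 F \,, \qquad
\Lambda(F) = \frac{\pi\, \Phi(F)\, M(F)}{N(F)^5} \,.
\end{align}
The functional $\Lambda$ is invariant under rescaling of $F$ and of $r$, and
it equals $\pi\bsq/\seff$.  For the exponential $E = e^{-r}/(2\pi)$ one has
\begin{align}
  \label{expo}
\hat{E} = (1+\Delta^2)^{-3/2} \,, \qquad N = 1 \,, \qquad M = 6 \,, \qquad
\Phi = \frac{1}{20\pi} \,, \qquad \Lambda = \frac{3}{10} \,.
\end{align}
It is therefore enough to show that $\Lambda$ attains its supremum on
$\mathcal{L}$ and that every maximizer is an exponential.

For the first point, normalize $F \in \mathcal{L}$ to $N=M=1$.  Two different
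functions with this normalization cannot have a difference that changes sign
only once, say at $r_*$, because its integral against $r^2-r_*^2$ vanishes.
Comparison with $(3/\pi)\, e^{-\sqrt{6}\, r}$ thus gives $F(0) \le 3/\pi$,
since a concave function that is positive at $r=0$ changes sign at most once.
Comparison with the uniform density on $r^2 \le 2$ gives $F(0) \ge 1/(2\pi)$.
As $F$ is nonincreasing, we also have $\pi r^4 F(r)/2 \le M = 1$, so that
$F(r_1) \le F(0)/e$ for $r_1^4 = 4e$.  Convexity of $V$ then yields the
uniform bound
\begin{align}
F(r) \le (3/\pi)\, e^{1 - r/r_1} \,.
\end{align}
By Helly's selection theorem, a maximizing sequence has a pointwise convergent
subsequence, and its limit is log-concave and nonincreasing.  By dominated
convergence the limit has $N=M=1$ and is also a limit in $L^{4/3}$, where
$\Phi$ is continuous by \eqref{HY}.  Hence a maximizer exists.

From now on $F$ is any maximizer, with $N=M=1$ and $\Phi = \Phi(F)$.  From
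\eqref{expo} we know that
\begin{align}
  \label{large}
\pi \Phi \ge 3/10 \,.
\end{align}
We introduce
\begin{align}
U = F*F*F \,, \qquad W = \frac{4U}{\Phi} + r^2 - 5 \,.
\end{align}
The function $U$ is bounded, continuous and in $\mathcal{L}$, with $\int U = 1$
and $\int r^2 U = 3$.  Fourier transforms of radial functions are real, so
convexity of the fourth power gives
$\Phi(F+\delta) \ge \Phi + 4\int U\delta$ for radial $\delta$.  With
$\|\delta\| = \int (1+r^2)\, |\delta|$ it follows that
$\Lambda(F+\delta)/\Lambda(F) \ge 1 + \int W\delta - K\|\delta\|^2$ for small
$\|\delta\|$ and some constant $K$.  Since $F$ is a maximizer,
\begin{align}
  \label{var}
\int W \delta \le K \|\delta\|^2
\qquad \text{if $F+\delta \in \mathcal{L}$ and $\|\delta\|$ is small.}
\end{align}


\section{Profiles with an edge}
\label{sec:edge}

Suppose that the support of $F$ has a finite radius $R$, and write $S=R^2$.
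We will find that $U$ is then too concentrated to satisfy $\int r^2 U = 3$.
Because $F$ is nonincreasing, we have $M \le SN/2$ and thus $S \ge 2$.  We
apply \eqref{var} to three variations.
\begin{enumerate}
\item The function $(F-\epsilon)_+$ is in $\mathcal{L}$ for small
  $\epsilon>0$, because $-\ln(e^{-V}-\epsilon)$ is convex and increasing in
  $V$.  The limit $\epsilon\to0$ gives $\int_{r<R} W \ge 0$.
\item For $0<c<R$ the function $F e^{-\epsilon (r-c)_+}$ is in $\mathcal{L}$,
  which gives $\int (r-c)_+ W F \ge 0$.  Hence $W\ge0$ at points arbitrarily
  close to $R$ from below.
\item Replace $V$ on the interval $(R-\epsilon,R+\epsilon)$ by a tangent at
  $R-\epsilon$.  The result is in $\mathcal{L}$.  The change $\delta \ge 0$ is
  nonzero, confined to this interval and has $\|\delta\| = O(\epsilon)$.  This
  is compatible with \eqref{var} only if $W(R) \le 0$.
\end{enumerate}
The last two statements imply $W(R)=0$ and $W'(R)\le0$, where the prime denotes
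the left derivative.  This derivative exists because $U$ is log-concave and
positive for $r<3R$.  We obtain $S<5$ and
\begin{align}
  \label{edge}
U(R) = \frac{\Phi\, (5-S)}{4} \,, \qquad\qquad
- \frac{R\, U'(R)}{U(R)} \ge \frac{2S}{5-S} \,.
\end{align}
The first statement reads $\int_{r<R} U \ge \pi\Phi\, S(10-S)/8$.  Together
with \eqref{large} it limits the weight of $U$ outside the edge,
\begin{align}
  \label{tau}
\tau \equiv \int_{r>R} U \;\le\; \tau_0 \equiv \frac{80-30S+3S^2}{80}
  = \frac{5+3(5-S)^2}{80} \,.
\end{align}

For $r>R$ we compare $U$ with the exponential $U(R)\, e^{-(r-R)/(\xi R)}$ of
the same weight, which fixes $\xi>0$ by
\begin{align}
  \label{xi}
2\pi S\, U(R)\, (\xi+\xi^2) = \tau \,.
\end{align}
The logarithm of the ratio of the two functions is concave and vanishes at
$R$.  So $U$ lies above the exponential up to some radius and below it
thereafter, and the exponential has the larger second moment:
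\begin{align}
\int_{r>R} r^2 U \le S\, \tau\, H(\xi) \,, \qquad
H(\xi) = \frac{1+3\xi+6\xi^2+6\xi^3}{1+\xi} = 3 + 6\xi^2 - \frac{2}{1+\xi} \,.
\end{align}
The function $H$ increases from $H(0)=1$.  Inside the edge, monotonicity of
$U$ gives $\int_{r<R} r^2 U \le S(1-\tau)/2$.  Adding the two parts, we get
\begin{align}
  \label{contra}
3 = \int r^2 U \le
  S\, \Bigl[ \tfrac12 + \tau_0 \bigl( H(\xi) - \tfrac12 \bigr) \Bigr] \,.
\end{align}

Let $2\le S\le4$.  From \eqref{large} and \eqref{edge} to \eqref{xi} we have
\begin{align}
\xi+\xi^2 \le \frac{80-30S+3S^2}{12\, S\, (5-S)} \le \frac49 \,,
\end{align}
where the last step is equivalent to $(S-2)(5S-24)\le0$.  Thus $\xi\le1/3$ and
$H \le 13/6$, and the r.h.s.\ of \eqref{contra} is at most
$S\, (104-30S+3S^2)/48$.  This expression has the positive derivative
$[(3S-10)^2+4]/48$ and equals $8/3$ at $S=4$, so that \eqref{contra} is
violated.

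Let $4\le S<5$.  Log-concavity and the slope in \eqref{edge} give
$U(r) \le U(R)\, e^{-8(r-R)/R}$ for $r>R$.  Hence $\xi\le1/8$ and $H<4/3$.
Since $\tau_0\le1/10$, the r.h.s.\ of \eqref{contra} is below
$5\, (\frac12+\frac1{12}) = \frac{35}{12}$, and \eqref{contra} is again
violated.  A maximizer is therefore positive everywhere.


\section{Profiles without an edge}
\label{sec:noedge}

Now that $V$ is finite, we can write
\begin{align}
V(r) = V(0) + \int d\nu(c)\; (r-c)_+
\end{align}
with a nonzero positive measure $\nu$ on $[0,\infty)$, whose weight at $c=0$
is the initial slope of $V$.  Let $h_0(r)$ be the part of the integral with
$c>\sqrt5$.  Then $F e^{\epsilon h_0} \in \mathcal{L}$ for $0<\epsilon<1$, and
\eqref{var} gives $\int W F h_0 \le 0$.  But $W>0$ for $r>\sqrt5$, so that
$h_0=0$ and $\nu$ is concentrated on $[0,\sqrt5\,]$.

We next show that $\nu$ sits at a single point, adapting the counting of
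degrees of freedom due to Fradelizi and Gu\'edon \cite{FG}.  If it does not,
then $\nu=\nu_1+\nu_2$ with nonzero measures on disjoint intervals.  The
functions $1$ and $h_i = \int d\nu_i(c)\, (r-c)_+$ are linearly independent,
so there is a nonzero combination $h = \alpha + \beta_1 h_1 + \beta_2 h_2$
with $\int F h = \int r^2 F h = 0$.  Consider
$F_\epsilon = F\, (1+\epsilon h)_+$ for small $\epsilon$ of either sign.
Since $h$ is linear for $r>\sqrt5$, the factor $1+\epsilon h$ is positive on
an interval $[0,r_\epsilon)$ with
$\text{const}/|\epsilon| \le r_\epsilon \le \infty$.  On this interval
\begin{align}
(-\ln F_\epsilon)'' = \nu
  - \frac{\epsilon\, (\beta_1\nu_1+\beta_2\nu_2)}{1+\epsilon h}
  + \frac{\epsilon^2 (h')^2}{(1+\epsilon h)^2} \;\ge\; 0
\end{align}
as a measure, because $h$ is bounded on the support of $\nu$.  The initial
slope remains nonnegative for the same reason, so that
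$F_\epsilon \in \mathcal{L}$.  Replacing $F_\epsilon$ by $F+\epsilon F h$
changes $N$, $M$ and $\Phi$ by amounts exponentially small in $1/|\epsilon|$.
Therefore
\begin{align}
\Lambda(F_\epsilon) + \Lambda(F_{-\epsilon}) = 2\Lambda(F)
  + 12\pi\epsilon^2 \int \frac{d^2\Delta}{(2\pi)^2}\;
    \hat{F}^2\, \bigl(\widehat{Fh}\bigr)^2 + O(\epsilon^4) \,.
\end{align}
The integral is positive, since both transforms are real analytic and not
identically zero.  This contradicts the maximality of $F$.

After rescaling, we are left with an exponential that has a flat top,
\begin{align}
F = e^{-(r-a)_+} \,, \qquad a\ge0 \,.
\end{align}
It remains to show that $\Lambda<3/10$ for $a>0$.

For $a\ge1$ we use \eqref{HY}.  Elementary integration gives
\begin{align}
N = \pi n \,, \qquad \int F^{4/3} = \pi n\, (1-y) \,, \qquad
M = \frac{\pi}{2}\, \bigl( n^2+4a^2+16a+20 \bigr)
  = \frac{\pi n^2}{2}\, (1+ky^2)
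\end{align}
with
\begin{align}
n = a^2+2a+2 \,, \qquad y = \frac{4a+7}{8n} \,, \qquad
k = 16\, \Bigl[ 1 + \frac{2}{4a+7} + \frac{17}{(4a+7)^2} \Bigr] \,.
\end{align}
Both $y$ and $k$ decrease with $a$, so that $y \le 11/40$ and
$k \le k_1 = 2560/121$.  Hence
\begin{align}
\Lambda \le \frac{8}{27}\, g(y) \,, \qquad g(y) = (1-y)^3\, (1+k_1y^2) \,.
\end{align}
The derivative $g'$ has the sign of the concave quadratic $-5k_1y^2+2k_1y-3$,
which equals $-3$ at $y=0$ and $7/11$ at $y=11/40$.  On this interval $g$ thus
first falls and then rises.  Its endpoint values are $1$ and
$(29/40)^3\cdot 13/5 = 317057/320000$, and we conclude that
$\Lambda \le 8/27 < 3/10$.

For $0<a\le1$ we write $F \propto E - wT$, where
$wT = (e^{-r}-e^{-a})_+/(2\pi)$ is the tip cut off from the exponential and
$\int T=1$.  Its weight is
\begin{align}
w = 1 - e^{-a}\, (1+a+a^2/2) \le 1-\frac{5}{2e} < \frac{1}{12} \,.
\end{align}
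Since $T(r)/(a-r)$ decreases with $r$, the second moment of $T$ is at most
that of a cone, $3a^2/10$.  With $J_0(z) \ge 1-z^2/4$ we get
$\hat{T} \ge 1 - 3\Delta^2/40$.  Using also $\hat{T}^2\le1$, we find
\begin{align}
\int \frac{d^2\Delta}{(2\pi)^2}\; \hat{E}^3\, \hat{T}
 &\ge \frac{1}{4\pi}\, \Bigl( \frac27 - \frac{3}{40}\cdot\frac{4}{35} \Bigr)
  = \frac{97}{70}\, \Phi(E) \,, \nonumber\\
\int \frac{d^2\Delta}{(2\pi)^2}\; \hat{E}^2\, \hat{T}^2
 &\le \frac{1}{8\pi} = \frac52\, \Phi(E) \,.
\end{align}
The terms of third and fourth order in the expansion of $\Phi(E-wT)$ add up to
$-w^3 \int (4E-wT)\, (T*T*T)$, which is negative because $wT\le E$.  With
$N(E-wT) = 1-w$ and $M(E-wT) \le M(E)$ we arrive at
\begin{align}
\frac{\Lambda(F)}{\Lambda(E)} \le \frac{1-\frac{194}{35}\, w+15w^2}{(1-w)^5} \,.
\end{align}
The denominator exceeds the numerator by at least
$w\, (\frac{19}{35}-5w-10w^2)$, which is positive for $0<w<1/12$.

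Every maximizer thus has $a=0$.  This proves \eqref{main}, including the case
of equality.


\section{Correlations between $x$ and $\vec{b}$}
\label{sec:xb}

The width of $f_a(x,\vec{b})$ is known to depend on $x$ \cite{Diehl}, and it
need not be the same for quarks and gluons.  We now allow an arbitrary
dependence of both width and shape on $a$ and $x$, while keeping
\eqref{indep}.  The $\vec{b}$ integral in \eqref{dps} is then a $\Delta$
integral over four form factors, as in \cite{BDFS1}, and H\"older's inequality
gives
\begin{align}
  \label{holder}
\int F_{a_1a_2}\, F_{\bar{a}_1\bar{a}_2} \le
\bigl[ \Phi(f_{a_1})\, \Phi(f_{a_2})\, \Phi(f_{\bar{a}_1})\,
       \Phi(f_{\bar{a}_2}) \bigr]^{1/4} \,.
\end{align}
Let each density be a sum (or integral) of components in $\mathcal{L}$, with
weights $f_a^{j}(x)$ and mean squared radii $\bsq_{a,x}^{j}$.  Since
$\Phi^{1/4}$ is a norm, the triangle inequality and \eqref{main} imply
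\begin{align}
  \label{ftilde}
\Phi(f_a)^{1/4} \le \Bigl( \frac{3}{10\pi} \Bigr)^{1/4} \tilde{f}_a(x) \,,
\qquad
\tilde{f}_a(x) = \sum_j f_a^{j}(x)\, \bigl[ \bsq_{a,x}^{j} \bigr]^{-1/4} \,.
\end{align}
Inserting this into \eqref{dps}, we obtain an upper limit that factorizes even
though the cross section does not,
\begin{align}
  \label{pocket}
\frac{d\sigma_{\text{double}}}{dx_1\, d\bar{x}_1\, dx_2\, d\bar{x}_2}
\le \frac{3}{10\pi\, C}\;
\frac{d\tilde\sigma_1}{dx_1\, d\bar{x}_1}\;
\frac{d\tilde\sigma_2}{dx_2\, d\bar{x}_2} \,.
\end{align}
Here $\tilde\sigma_i$ is the single-scattering cross section computed with
$\tilde f_a$ in place of $f_a$.  The constant is optimal, since equality holds
for exponentials of a common width.

In a single channel with four log-concave profiles, \eqref{pocket} says that
\eqref{main} holds with the geometric mean of the four values of $\bsq$.  With
several components it also covers a core surrounded by a pion cloud, which in
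general is not log-concave.  Suppose for instance that $10\%$ of the partons
are in a cloud with twice the radius of the core, and that the overall radius
is $0.57\fm$.  Then $\seff > 29\mb$ for any log-concave shapes of the two
components.

The limit \eqref{pocket} clearly remains valid if the DPD lies between zero and
the r.h.s.\ of \eqref{indep}, for instance because of a factor
$(1-x_1-x_2)_+^n$.  It is moreover enough to make our assumptions at one scale
$\mu_0$.  Leading-order DGLAP evolution to higher scales superposes the
initial densities with nonnegative weights that do not depend on $\vec{b}$.
The homogeneous evolution of a DPD applies the same weights to each of its two
partons \cite{DK}.  The DPD therefore stays below the convolution of the
evolved densities, and these are again superpositions of functions in
$\mathcal{L}$.  Thus \eqref{pocket} holds at all higher scales, with
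$\tilde f_a$ evolved from $\mu_0$ like an ordinary parton density.


\section{Correlations from density fluctuations}
\label{sec:fluct}

A narrow core hardly affects $\bsq$, but it does increase $\int F^2$, which is
measured by the integrated cross section of an exclusive process.  This leads
to a bound without any condition on the shape.  We derive it for an ensemble
of proton configurations with arbitrary densities $\rho_a(x,\vec{b}) \ge 0$,
which need not be rotationally symmetric.  The partons are independent within
each configuration,
\begin{align}
  \label{ensemble}
F_{a_1a_2}(x_1,x_2,\vec{b}) = \mathbb{E} \int d^2\vec{b}'\;
  \rho_{a_1}(x_1,\vec{b}'+\vec{b})\, \rho_{a_2}(x_2,\vec{b}') \,,
\end{align}
where $\mathbb{E}$ is the ensemble average.  A single configuration gives back
\eqref{indep}.  Specific ensembles have been studied in \cite{FSTW} and, for
hot spots, in \cite{BSS}.

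For each of the four partons $i$ in a given channel we define
\begin{align}
f_i = \mathbb{E} \int\rho_i \,, \qquad
A_i = \frac{f_i^4}{\mathbb{E} \bigl[ (\int\rho_i)^2 \bigr]\;
                   \mathbb{E} \bigl[ \int\rho_i^2 \bigr]} \,.
\end{align}
H\"older's inequality gives
$(\int\rho^{4/3})^3 \le (\int\rho)^2 \int\rho^2$.  With \eqref{HY} and the
Cauchy-Schwarz inequality for the average, this yields
\begin{align}
\mathbb{E} \bigl[ \Phi(\rho_i)^{1/2} \bigr]
  \le \Bigl( \frac{16}{27 A_i} \Bigr)^{1/2} f_i^2 \,.
\end{align}
The triangle inequality in $L^2$, followed by the Cauchy-Schwarz inequality in
$\Delta$ and then for the average, gives
\begin{align}
\Bigl( \int F_{a_1a_2}^2 \Bigr)^{1/2}
\le \mathbb{E} \bigl[ \Phi(\rho_1)^{1/4}\, \Phi(\rho_2)^{1/4} \bigr]
\le \Bigl( \mathbb{E} \bigl[ \Phi(\rho_1)^{1/2} \bigr]\;
           \mathbb{E} \bigl[ \Phi(\rho_2)^{1/2} \bigr] \Bigr)^{1/2} .
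\end{align}
The same holds for the other proton.  A last application of the Cauchy-Schwarz
inequality shows that \emph{every ensemble satisfies}
\begin{align}
  \label{second}
\seff \equiv \frac{f_1 f_2 f_3 f_4}{\int F_{a_1a_2}\, F_{\bar{a}_1\bar{a}_2}}
\;\ge\; \frac{27}{16}\, (A_1A_2A_3A_4)^{1/4} \,.
\end{align}
We have not determined the optimal constant in \eqref{second}.  A single
Gaussian has $\seff = 2A$, so that it can exceed $27/16$ by at most a factor
$32/27$.

For gluons, $A$ is related to diffractive $J/\Psi$ production.  We adopt the
Good-Walker picture \cite{GW,FSTW}, in which the elastic cross section
$d\sigma_{\text{el}}/dt$ is proportional to $|\mathbb{E}\, \hat\rho|^2$ at
$t=-\Delta^2$.  Its sum with the proton-dissociative one,
$d\sigma_{\text{diss}}/dt$, is proportional to $\mathbb{E}\, |\hat\rho|^2$ with
the same $t$ independent factor.  This is an approximation, which neglects
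skewness, the size of the meson and multiple scattering.  Within it,
Parseval's theorem turns \eqref{second} for four gluons at the probed $x$ and
scale into
\begin{align}
  \label{hera}
\seff \ge \frac{27\pi}{4}\, \frac{B}{(1+\omega)(1+\kappa)} \,,
\end{align}
where
\begin{align}
B = \frac{1}{\sigma_{\text{el}}}\,
    \frac{d\sigma_{\text{el}}}{dt}\bigg|_{t=0} \,, \qquad
\omega = \frac{d\sigma_{\text{diss}}/dt}{d\sigma_{\text{el}}/dt}\bigg|_{t=0} \,,
\qquad
\kappa = \frac{\sigma_{\text{diss}}}{\sigma_{\text{el}}} \,.
\end{align}
The connection between dissociation and DPS was evaluated in \cite{BDFS2} for
exponential $t$ spectra.  The bound \eqref{hera} holds for any spectra,
provided that the cross sections are integrated over all $t$.

The HERA data \cite{HERA} correspond to $B$ between about $4$ and $5\gev^{-2}$
for $x$ near $10^{-3}$.  For uncorrelated gluons one sets $\omega=\kappa=0$,
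and $B=4\gev^{-2}$ gives $\seff \ge 33\mb$ for a profile of any shape.  To
illustrate the effect of fluctuations we take $\omega \approx 0.25$ and a ratio
$0.28$ of dissociative and elastic slopes from \cite{BDFS2}, so that
$\kappa\approx0.9$.  The limit then drops to about $14\mb$.  With these inputs
no ensemble \eqref{ensemble} gives $\seff \le 10\mb$, whatever the number,
size and arrangement of its hot spots.  Notice that \eqref{ensemble} does not
describe spin or color correlations, and that we have not included the
perturbative splitting of one parton into two.


\section{Conclusions}

The estimates $4\pi\bsq$ and $\frac{7\pi}{2}\bsq$ for the effective cross
section of uncorrelated partons can be replaced by the optimal bound
$\seff \ge \frac{10\pi}{3}\bsq$, valid for all rotationally symmetric
log-concave profiles.  Within this class, $\seff = 15\mb$ would require a
transverse radius below $0.38\fm$.  For profiles of arbitrary shape, the
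elastic $J/\Psi$ cross section gives almost the same limit for gluons as the
radius does, $33\mb$ compared with $34\mb$.

The inequalities \eqref{main}, \eqref{pocket} and \eqref{second} are exact
under the stated assumptions.  The numbers inherit the uncertainties of the
exclusive input, which has to be taken for the relevant parton types, momentum
fractions and scales.  To the extent that this input and the experimental
extractions of $\seff$ are reliable, the discrepancy cannot be attributed to
the choice of profile, and the uncorrelated form \eqref{indep} must be given
up.


\end{document}
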